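\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\osc}{\mathrm{osc}}

\title[Hessian estimates by the maximum principle]{A maximum principle proof of the Hessian estimates for hypercritical Lagrangian mean curvature type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interior Hessian estimates of Bhattacharya and Wall for solitons of the Lagrangian mean curvature flow, and for general Lagrangian mean curvature type equations, with hypercritical phase. The proof is one application of the second derivative test. It also lowers the power of the oscillation in the exponential bound from $4n-2$ to at most $4$.
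\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a function on a domain in $\re^n$, $n\geq2$, and let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of $D^2u$. The gradient graph $(x,Du(x))$ is a Lagrangian submanifold of $\mathbb C^n$. By Harvey-Lawson \cite{HL}, its mean curvature vector is $J\nabla_g\Theta$, where $g$ is the induced metric and $\Theta=\sum_i\arctan\lambda_i$ is the \textit{phase}. Solitons of the Lagrangian mean curvature flow are therefore obtained by prescribing the phase. The graph is a \textit{shrinker} or an \textit{expander} when
\begin{equation}\label{s}
\sum_{i=1}^n\arctan\lambda_i=s_1+s_2(x\cdot Du-2u),
\end{equation}
a \textit{translator} when
\begin{equation}\label{tran}
\sum_{i=1}^n\arctan\lambda_i=t_1+t_2\cdot x+t_3\cdot Du,
\end{equation}
and a \textit{rotator} when
\begin{equation}\label{rot}
\sum_{i=1}^n\arctan\lambda_i=r_1+\frac{r_2}{2}\big(|x|^2+|Du|^2\big).
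\end{equation}
All three are instances of the \textit{Lagrangian mean curvature type equation}
\begin{equation}\label{slag}
\sum_{i=1}^n\arctan\lambda_i=\Theta(x,u,Du).
\end{equation}
Bhattacharya-Wall \cite{BW1} proved interior Hessian estimates for these equations in the \textit{hypercritical} range $|\Theta|\geq(n-1)\frac\pi2$. We prove their estimates, with better exponents, using only calculus and linear algebra.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item[I.] Vectors carry the Euclidean norm and matrices the operator norm. We write $B_R=\{|x|<R\}$.
\item[II.] For a function $u$ on $B_R$ we put
\[
\omega=\max\{1,R\}\,\frac{\osc_{B_R}(u)}{R^2}.
\]
\item[III.] Subscripts on $\Theta(x,z,p)$ are partial derivatives in the independent variables $x,z,p$. The structure conditions of \cite{BW1} are the bounds
\begin{equation}\label{struct}
\begin{aligned}
|\Theta_x|,\ |\Theta_z|,\ |\Theta_p|&\leq\nu_1,\\
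|\Theta_{xx}|,\ |\Theta_{xz}|,\ |\Theta_{xp}|,\ |\Theta_{zz}|,\ |\Theta_{zp}|&\leq\nu_2
\end{aligned}
\end{equation}
on $\Gamma_R=B_R\times u(B_R)\times Du(B_R)$.
\end{itemize}

\begin{theorem}\label{main0}
Let $u\in C^4(B_R)$ solve \eqref{s}, \eqref{tran}, or \eqref{rot} with $|\Theta|\geq(n-1)\frac\pi2$. In the case of \eqref{rot}, let $r_2\Theta\geq0$. Then
\[
|D^2u(0)|\leq C_1\exp(C_2\,\omega^4),
\]
where $C_1,C_2$ depend only on $n$ and, respectively, on $s_2$, on $t_2,t_3$, or on $r_2$. For \eqref{tran}, $\omega^4$ can be replaced by $\omega^3$.
\end{theorem}

\begin{theorem}\label{main1}
Let $u\in C^4(B_R)$ solve \eqref{slag} with $|\Theta|\geq(n-1)\frac\pi2$. Assume that $\Theta\in C^2(\Gamma_R)$ satisfies \eqref{struct} and that $|\Theta|$ is convex in $p$. Then
\[
|D^2u(0)|\leq C_1\exp(C_2\,\omega^3),
\]
where $C_1,C_2$ depend only on $n,\nu_1,\nu_2$.
\end{theorem}

\begin{remark}\label{conv}
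The exponents in \cite[Theorems 1.1, 1.2 and Remark 1.1]{BW1} are $4n-2$, and $3n-2$ for translators. Ours are smaller for every $n\geq2$. We have spelled out two conventions that are implicit in \cite{BW1}.

The first concerns signs. The proof in \cite{BW1} treats positive phase, with $\Theta_{pp}\geq0$ and, for rotators, $r_2\geq0$ (see the proof of Corollary 3.3 there). Negative phase is reached through $u\mapsto-u$, which reverses both inequalities.

The second concerns the radius. The proof in \cite{BW1} is given for $R=2n+2$ and then rescaled. This multiplies the derivatives of $\Theta$ by powers of $R$, so the resulting constants are uniform only for bounded $R$. In that range $\omega$ is comparable to the quantity $\osc_{B_R}(u)/R^2$ used there.

The Appendix shows that both theorems are false with the opposite signs, and that Theorem \ref{main1} is false if $\max\{1,R\}$ is deleted from $\omega$.
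\end{remark}

For constant phase, Hessian estimates were proved by integral methods by Chen-Warren-Yuan \cite{CWY} for convex solutions, and by Wang-Yuan \cite{WaY} for $|\Theta|\geq(n-2)\frac\pi2$. Warren-Yuan \cite{WY} gave a pointwise proof under additional constraints on the solution. Shankar \cite{Sh} combined a pointwise doubling inequality with partial regularity and compactness, which gives an implicit bound. Mooney-Shankar \cite{MS} obtained sharp exponential bounds by applying the weak Harnack inequality along a chain of balls in a rotated graph; see also Ding \cite{D1}. For phases $\Theta(x)$ we refer to \cite{AB,Zh,D2,BSW}. Recently, Hung-Liu-Trudinger \cite{HLT} derived interior estimates for the $\sigma_2$ and Monge-Amp\`ere equations from a three-point maximum principle.

For phases that depend on $u$ and $Du$, Bhattacharya-Shankar \cite{BS} proved regularity of convex viscosity solutions by way of a constant rank theorem. The explicit estimates of \cite{BW1} rest on a Jacobi inequality for the volume element, the Lewy-Yuan rotation, a local maximum principle derived from the Alexandrov estimate, and a Sobolev inequality on the graph. Wider ranges of the phase are treated in \cite{BW2} and \cite{BSWY}, again by Jacobi inequalities and integral estimates.

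Our proof needs none of these tools. Take $\Theta>0$. An upper bound for $D^2u$ amounts to a positive lower bound for
\begin{equation}\label{w}
w(x,\xi)=\big\langle(2nI+D^2u(x))^{-1}\xi,\xi\big\rangle,
\end{equation}
and we obtain one by comparing $w$ with an exponential barrier built from a first derivative $u_\gamma$. Such a barrier works where the gradient of $u_\gamma$ along the graph is not small. A large Hessian does not guarantee this, because the graph may be steep in a direction unrelated to $\gamma$. Smallness of $w(x,\xi)$ does guarantee it when $\xi\cdot\gamma\geq1$, because the vertical vector $(0,\xi)$ is then almost tangent to the graph. We let $\xi$ range over a ball, and this freedom absorbs the terms caused by the dependence of $\Theta$ on $Du$.

Several ingredients have precedents. The barrier is modeled on Korevaar's \cite{K} proof of the gradient estimate for the prescribed mean curvature equation. The matrix in \eqref{w} is the Hessian of the Legendre transform of $u+n|x|^2$, which is a form of the Lewy-Yuan rotation \cite{Y}. Its positivity is the subject of the constant rank arguments in \cite{CSY,BS,MS}; the quantitative one in \cite{MS} is the closest in strategy to ours. Treating the direction as a variable goes back to Pogorelov \cite{P}, and Chen-Han-Ou \cite{CHO} used a direction-dependent cutoff for the Monge-Amp\`ere equation in the plane. Moving the direction together with the point is the device behind Andrews' tensor maximum principle \cite{An}. We note that our argument uses the hypercritical condition through \eqref{eig} below, whereas that of \cite{BW1} uses only the convexity of $u$.

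\section{Preliminaries}

In this section and the next, $u\in C^4(\overline{B_1})$ solves \eqref{slag} with a $C^2$ phase. We assume that there are constants $M,\nu\geq1$ such that, at every point $(x,u(x),Du(x))$,
\begin{equation}\label{H}
\begin{gathered}
\Theta\geq(n-1)\tfrac\pi2,\qquad \Theta_{pp}\geq0,\qquad |Du|\leq M,\\
\text{and \eqref{struct} holds with }\nu_1=\nu_2=\nu.
\end{gathered}
\end{equation}
These assumptions are invariant under orthogonal changes of coordinates.

The positive numbers $\frac\pi2-\arctan\lambda_i$ have sum at most $\frac\pi2$. So each is less than $\frac\pi2$, and at most one exceeds $\frac\pi4$. That is,
\begin{equation}\label{eig}
\lambda_1\geq\dots\geq\lambda_{n-1}\geq1,\qquad\lambda_n>0.
\end{equation}
In particular $u$ is convex, and $w$ is a nonnegative $C^2$ function.

Let $(g^{ij})=(I+(D^2u)^2)^{-1}$. For a constant vector $\zeta$, a subscript $\zeta$ denotes the derivative $\zeta\cdot D$. Differentiating \eqref{slag} gives
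\begin{equation}\label{d1}
\sum_{i,j}g^{ij}u_{ij\zeta}=\Theta_x\cdot\zeta+\Theta_zu_\zeta+\Theta_p\cdot Du_\zeta.
\end{equation}
At a point where $D^2u=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ we have $g^{ii}=(1+\lambda_i^2)^{-1}$ and $\pd_\zeta g^{ij}=-g^{ii}g^{jj}(\lambda_i+\lambda_j)u_{ij\zeta}$. At such a point a second differentiation gives
\begin{equation}\label{d2}
\sum_ig^{ii}u_{\zeta\zeta ii}-\Theta_p\cdot Du_{\zeta\zeta}
=2\sum_{i,j}\lambda_jh_{ij}^2+D^2\Theta(Y,Y)+\Theta_zu_{\zeta\zeta},
\end{equation}
where $D^2\Theta$ is the Hessian in $(x,z,p)$ and
\[
h_{ij}=\sqrt{g^{ii}g^{jj}}\,u_{ij\zeta},\qquad Y=(\zeta,u_\zeta,Du_\zeta).
\]

\section{The inverse Hessian as a supersolution}

Fix $(x_0,\xi)\in B_1\times\re^n$, and choose coordinates in which $D^2u(x_0)=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Define the constant vector
\begin{equation}\label{zeta}
\zeta=(2nI+D^2u(x_0))^{-1}\xi=\tfrac12D_\xi w(x_0,\xi).
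\end{equation}
Since $\xi_i=(2n+\lambda_i)\zeta_i$ and $\lambda_i>0$, we have at $x_0$
\begin{equation}\label{len}
|\zeta|^2+|Du_\zeta|^2=\sum_i(1+\lambda_i^2)\zeta_i^2\leq|\xi|^2.
\end{equation}
Given $\tau\in\re$, we introduce constant vector fields and an operator in the variables $(x,\xi)$:
\begin{gather*}
X_i=\pd_{x_i}\quad(i<n),\qquad X_n=\pd_{x_n}+\tau\,\pd_{\xi_n},\\
L=\sum_ig^{ii}X_i^2-\Theta_p\cdot D_x.
\end{gather*}
The coefficients of $L$ are frozen at $x_0$. Whatever the value of $\tau$, a $C^2$ function $f$ with a local minimum at $(x_0,\xi)$ satisfies $Lf\geq0$ there.

\begin{lemma}\label{super}
If $|\xi|\leq3$ and $M|\zeta|\leq1$, then there is a $\tau$ with $|\tau|\leq10\nu$ such that
\[
Lw\leq19\,\nu M|\zeta|\qquad\text{at }(x_0,\xi).
\]
\end{lemma}

\begin{proof}
\textit{Step 1.} Put $N=2nI+D^2u$, and let dots denote derivatives along a straight line through $(x_0,\xi)$. The derivative of $N^{-1}\xi$ at this point is $N^{-1}(\dot\xi-\dot N\zeta)$, so there
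\begin{align*}
\dot w&=2\langle\dot\xi,\zeta\rangle-\langle\dot N\zeta,\zeta\rangle,\\
\ddot w&=2\big\langle N^{-1}(\dot\xi-\dot N\zeta),\dot\xi-\dot N\zeta\big\rangle-\langle\ddot N\zeta,\zeta\rangle.
\end{align*}
In particular,
\[
D_xw=-Du_{\zeta\zeta},\qquad
X_i^2w=2\sum_j\frac{(u_{ij\zeta}-\tau\delta_{in}\delta_{jn})^2}{2n+\lambda_j}-u_{\zeta\zeta ii}.
\]
Let $k_{ij}=h_{ij}-g^{nn}\tau\,\delta_{in}\delta_{jn}$. By \eqref{d2},
\[
Lw=2Q-D^2\Theta(Y,Y)-\Theta_zu_{\zeta\zeta},\qquad
Q=\sum_{i,j}\Big(\frac{1+\lambda_j^2}{2n+\lambda_j}\,k_{ij}^2-\lambda_jh_{ij}^2\Big).
\]
We have $|\zeta|+|u_\zeta|\leq2M|\zeta|\leq2$, and $|Du_\zeta|\leq3$ by \eqref{len}. Since $\Theta_{pp}\geq0$, it follows that
\[
-D^2\Theta(Y,Y)-\Theta_zu_{\zeta\zeta}
\leq\nu\big(4M^2|\zeta|^2+12M|\zeta|+3|\zeta|\big)\leq19\,\nu M|\zeta|.
\]
The same bounds and \eqref{d1} give $|\sum_ih_{ii}|\leq5\nu$.

\smallskip
\textit{Step 2.} It remains to choose $\tau$ so that $Q\leq0$. For $\lambda\geq1$,
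\begin{equation}\label{coef}
\frac{1+\lambda^2}{2n+\lambda}-\lambda=\frac{1-2n\lambda}{2n+\lambda}\leq\frac{1-2n}{2n+1}\leq-\frac{n-1}{n}.
\end{equation}
If $\lambda_n\geq1$, take $\tau=0$. Then $k=h$, and $Q\leq0$ by \eqref{coef}.

If $\lambda_n<1$, take $\tau=(1+\lambda_n^2)\sum_ih_{ii}$. Then $|\tau|\leq10\nu$, and the symmetric matrix $k$ has trace zero. In the terms of $Q$ with $j<n$ we have $k_{ij}=h_{ij}$, and \eqref{coef} applies by \eqref{eig}. In those with $j=n$ we drop $-\lambda_nh_{in}^2$ and use $\frac{1+\lambda_n^2}{2n+\lambda_n}\leq\frac1n$. Thus
\[
nQ\leq k_{nn}^2+\sum_{j<n}k_{nj}^2-(n-1)\sum_{j<n}\big(k_{jj}^2+k_{nj}^2\big)\leq0,
\]
because $k_{nn}^2=(\sum_{j<n}k_{jj})^2\leq(n-1)\sum_{j<n}k_{jj}^2$.
\end{proof}

\section{Proof of the main theorems}

Both theorems follow from one estimate on the unit ball.

\begin{proposition}\label{unit}
Let $u\in C^4(\overline{B_1})$ solve \eqref{slag} and satisfy \eqref{H}. Then
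\[
|D^2u(0)|\leq4e^{4K},\qquad K=36(6n+608)\,\nu M^2(\nu+M).
\]
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $\gamma$ be a unit eigenvector for the largest eigenvalue of $D^2u(0)$. On the closed ball
\[
\mathcal B=\{(x,\xi)\in\re^n\times\re^n:\ |x|^2+|\xi-2\gamma|^2\leq1\}
\]
we have $|\xi|\leq3$ and $\xi\cdot\gamma\geq1$. Define
\[
\varphi=\frac{u_\gamma(x)}{M}-2-3\big(|x|^2+|\xi-2\gamma|^2\big),\qquad\eta=e^{K\varphi}.
\]
Then $\varphi\leq-1$ on $\mathcal B$, $\varphi\leq-4$ on $\pd\mathcal B$, and $\varphi(0,2\gamma)\geq-3$. We claim that the minimum of $w-\eta$ over $\mathcal B$ is attained on $\pd\mathcal B$. Since $w\geq0$, the claim gives $w-\eta\geq-e^{-4K}$ on $\mathcal B$. At the center this yields
\[
\frac{4}{2n+|D^2u(0)|}=w(0,2\gamma)\geq e^{-3K}-e^{-4K}\geq e^{-4K},
\]
which proves the proposition.

\smallskip
\textit{Step 2.} Suppose that the minimum is attained at an interior point $(x_0,\xi)$, and use the notation of Section 3 at that point. By \eqref{zeta}, the condition $D_\xi(w-\eta)=0$ reads $\zeta=-3K\eta\,(\xi-2\gamma)$. Hence
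\begin{equation}\label{small}
|\zeta|\leq3K\eta\leq3Ke^{-K}\leq\frac6K\leq\frac{1}{2M(2n+66\nu)}.
\end{equation}
So Lemma \ref{super} applies. With the $\tau$ that it provides,
\begin{equation}\label{Lw}
Lw\leq57\,\nu MK\eta.
\end{equation}

\smallskip
\textit{Step 3.} We bound $L\eta$ from below. Using $Du_\zeta=\xi-2n\zeta$, $|\tau|\leq10\nu$, and \eqref{small}, we find
\begin{align*}
\sum_i\zeta_iX_i\varphi
&=\frac{\gamma\cdot(\xi-2n\zeta)}{M}-6\,x_0\cdot\zeta-6\tau\zeta_n(\xi_n-2\gamma_n)\\
&\geq\frac1M-(2n+66\nu)|\zeta|\geq\frac1{2M}.
\end{align*}
Since $\sum_i\zeta_i^2/g^{ii}\leq9$ by \eqref{len}, the Cauchy-Schwarz inequality gives
\begin{equation}\label{grad}
\sum_ig^{ii}(X_i\varphi)^2\geq\frac1{36M^2}.
\end{equation}
Next, by \eqref{d1} with $\gamma$ in place of $\zeta$,
\begin{equation}\label{Lphi}
\begin{aligned}
L\varphi&=\frac{\Theta_x\cdot\gamma+\Theta_zu_\gamma}{M}+6\,\Theta_p\cdot x_0-6\sum_ig^{ii}-6g^{nn}\tau^2\\
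&\geq-2\nu-6\nu-6n-600\nu^2\geq-(6n+608)\nu^2.
\end{aligned}
\end{equation}
Finally, $L\eta=K\eta\big(L\varphi+K\sum_ig^{ii}(X_i\varphi)^2\big)$. At the minimum point, \eqref{Lw}, \eqref{grad}, \eqref{Lphi}, and the choice of $K$ therefore give
\[
0\leq L(w-\eta)\leq K\eta\Big(57\,\nu M+(6n+608)\nu^2-\frac{K}{36M^2}\Big)<0.
\]
This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By continuity, the phase of $u$ has one sign on $B_R$. The function $-u$ solves \eqref{slag} with phase $-\Theta(x,-z,-p)$, which satisfies the same hypotheses. So we may assume that $\Theta\geq(n-1)\frac\pi2$ and $\Theta_{pp}\geq0$. Then $u$ is convex by \eqref{eig}, and hence $|Du|\leq2\,\osc_{B_R}(u)/R$ on $\overline{B_{R/2}}$.

Let $\rho=\min\{1,R/2\}$ and $v(x)=\rho^{-2}u(\rho x)$ on $\overline{B_1}$. Then $D^2v(0)=D^2u(0)$ and $|Dv|\leq4\omega$. The function $v$ solves \eqref{slag} with phase $\Theta(\rho x,\rho^2z,\rho p)$. As $\rho\leq1$, this rescaling does not increase any of the derivatives in \eqref{struct}. Proposition \ref{unit} applies to $v$ with
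\[
M=1+4\omega,\qquad\nu=\max\{1,\nu_1,\nu_2\},
\]
and then $K\leq C(n,\nu_1,\nu_2)(1+\omega^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
We have $\Theta_{pp}=0$ for \eqref{s} and \eqref{tran}, and $\Theta_{pp}=r_2I$ for \eqref{rot}. So the preceding reduction applies. It needs \eqref{struct} only at the points $(x,u(x),Du(x))$ with $|x|\leq\rho$, where $|x|\leq1$ and $|Du|\leq M$. Differentiating the three phases, we see that we can take
\[
\nu=(1+2|s_2|)M,\qquad\nu=1+|t_2|+|t_3|,\qquad\nu=(1+|r_2|)M,
\]
respectively. Thus $K\leq C(1+\omega^4)$ for \eqref{s} and \eqref{rot}, and $K\leq C(1+\omega^3)$ for \eqref{tran}.
\end{proof}

\section{Appendix}

The following examples justify Remark \ref{conv}; they play no part in the proofs. Throughout, $\epsilon>0$ is small. In the first two,
\[
u=f(x_1)+n(x_2^2+\dots+x_n^2),\qquad f(0)=f'(0)=0,\quad f''\geq1,
\]
so that the phase $\arctan f''+(n-1)\arctan2n$ is hypercritical.

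\smallskip
\noindent\textit{The radius.} Let $f''=1+(\epsilon^2+x_1^2)^{-1}$ and $R=1/\epsilon$. The phase
\[
\Theta(x)=\text{const}-\arctan\frac{\epsilon^2+x_1^2}{1+\epsilon^2+x_1^2}
\]
satisfies \eqref{struct} uniformly in $\epsilon$. Since $|f'|\leq|x_1|+\frac{\pi}{2\epsilon}$, we have $\osc_{B_R}(u)/R^2\leq C(n)$. But $u_{11}(0)=1+\epsilon^{-2}$.

\smallskip
\noindent\textit{The sign of $\Theta_{pp}$} (compare the singular solutions in \cite{BS}). Let $f'$ be the inverse of $q\mapsto\epsilon q+q^3/3$, and let $R=1/24$. On $B_R$ we have $|f'|\leq\frac12$ and $f''=(\epsilon+(f')^2)^{-1}$. The phase $\Theta(p)=\text{const}-\arctan(\epsilon+p_1^2)$ is concave for $|p_1|\leq\frac12$ and satisfies \eqref{struct} uniformly in $\epsilon$. So $-u$ has bounded oscillation and a negative hypercritical phase that is convex in $p$. But $u_{11}(0)=1/\epsilon$.

\smallskip
\noindent\textit{The sign of $r_2$.} Let $r_1=n\frac\pi2-\epsilon$ and $r_2=-2$. We seek a radial convex $u$ whose gradient map is the inverse of $p\mapsto m(|p|^2)p$. With $t=|p|^2$, equation \eqref{rot} becomes
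\[
2t\,m'=\tan\big(\epsilon+t(1+m^2)-(n-1)\arctan m\big)-m.
\]
At $t=0$, $m=\tan\frac\epsilon n$, the right side vanishes and its $m$-derivative is $-n$. Since this derivative is negative, the Briot-Bouquet theorem \cite[Chapter 11]{Hi} gives a solution with $m(0)=\tan\frac\epsilon n$ that is analytic in $(t,\epsilon)$ near $(0,0)$. The equation gives $m'(0)\geq\frac1{n+2}$, so $m'\geq\frac1{2(n+2)}$ on an interval $[0,t_0]$ independent of $\epsilon$. For small $t_0$ we obtain rotators with positive hypercritical phase and $|Du|^2\leq t_0$ on a fixed ball. But $D^2u(0)=\cot(\frac\epsilon n)\,I$.

\end{document}
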